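\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\Eis}{\operatorname{Eis}}

\begin{document}
\title[Moments of quadratic twists]{A fourth moment and an amplified cubic moment for quadratic twists of newforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrow and Young bounded the cubic moment of $L(1/2,f\otimes\chi_q)$, over a family of about $qr$ newforms, by $(qr)^{1+\eps}$. We show unconditionally that the fourth moment over the same family is $\ll(qr)^\eps(qr+q^{3/2}r^{1/2})$, which is Lindel\"of on average for $r\ge q$. Here $r$ need not be square-free. For square-free $r\le q$ we amplify the cubic moment. New hybrid subconvexity bounds follow.
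\end{abstract}
\maketitle

\section{Introduction}

\subsection{Cubic and fourth moments}
Fix an even $\kappa\ge2$, and write $H_\kappa^*(N)$ for the normalized newforms of weight $\kappa$, level $N$ and trivial nebentypus. Given a primitive real character $\chi=\chi_q$ modulo $q$ and an integer $r$ coprime to $q$, put
\[
\cF=\bigcup_{q'\mid\operatorname{rad}(q)}H_\kappa^*(rq').
\]
This family has $O((qr)^{1+\eps})$ members, and their twists by $\chi$ have conductor $rq^2$. Extending work of Conrey and Iwaniec \cite{CI}, Petrow and Young \cite[Theorem 1.1]{PY} proved for square-free $r$ that
\begin{equation}\label{eq:PY}
\sum_{f\in\cF}L(1/2,f\otimes\chi)^3\ll(qr)^{1+\eps}.
\end{equation}
We go one moment higher.

\begin{theorem}\label{thm:main}
For all $r$ coprime to $q$,
\[
\sum_{f\in\cF}L(1/2,f\otimes\chi)^4\ll_{\kappa,\eps}(qr)^\eps\big(qr+q^{3/2}r^{1/2}\big).
\]
\end{theorem}

For $r\ge q$ this is the bound predicted by the Lindel\"of hypothesis, and it implies \eqref{eq:PY} by H\"older's inequality. Part (i) of the next theorem strengthens \eqref{eq:PY} in the remaining range.

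\begin{theorem}\label{thm:amp}
Let $\mathcal A(f)=\sum_{\ell\le X,\,(\ell,qr)=1}\alpha_\ell\lambda_f(\ell)$, with $X\ge1$ and $\alpha_\ell\in\mathbb C$.

{\rm(i)} If $r\le q$ is square-free, then
\[
\sum_{f\in\cF}L(1/2,f\otimes\chi)^3|\mathcal A(f)|^2\ll(qrX)^\eps qr\big(\|\alpha\|_2^2+Xr^{-1/2}\|\alpha\|_1^2\big).
\]

{\rm(ii)} Let $\theta=7/64$ and $\Xi=\min(r^\theta,\,1+r^{1/4}(qX)^{-1/3})$. For all $r$ coprime to $q$,
\[
\sum_{f\in\cF}L(1/2,f\otimes\chi)^4|\mathcal A(f)|^2\ll(qrX)^\eps qr\big(\|\alpha\|_2^2+X(q/r)^{1/2}\,\Xi\,\|\alpha\|_1^2\big).
\]
\end{theorem}

Theorem \ref{thm:main} follows from (ii) with $X=1$, since $q^{1/6}r^{-1/4}\le1+(q/r)^{1/2}$. The individual bound given by \eqref{eq:PY} is $(qr)^{1/3+\eps}$. It improves as follows.

\begin{coro}\label{cor:sub}
For $f\in\cF$ we have
\[
L(1/2,f\otimes\chi)\ll(qr)^\eps\times
\begin{cases}
q^{1/3}r^{5/18},& r\text{ square-free},\\
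q^{3/8}r^{1/8},& r\le q,\\
q^{7/24}r^{5/24},& q\le r\le q^{8/5},\\
q^{7/24}r^{5/24+\theta/12},& r\ge q^{8/5}.
\end{cases}
\]
\end{coro}

\begin{proof}
Following \cite{DFI}, take $\alpha_p=\lambda_f(p)$ and $\alpha_{p^2}=-1$ for the primes $p\nmid qr$ in $(P,2P]$. If $P\ge(qr)^\eps$, then $\mathcal A(f)$, $\|\alpha\|_1$ and $\|\alpha\|_2^2$ are all $P^{1+o(1)}$, and $X=4P^2$. Up to a factor $(qr)^\eps$, choose $P=r^{1/6}$ in (i), and $P=(r/q)^{1/6}$ or $(r^{1-2\theta}/q)^{1/6}$ in (ii). The second bound, and the first one for $r\ge q$, come from Theorem \ref{thm:main}.
\end{proof}

If $h\mid q$ is odd, we may apply Theorem \ref{thm:main} to $f\otimes\chi_h$, with $(q/h,rh^2)$ in place of $(q,r)$. This gives the next corollary.

\begin{coro}\label{cor:weyl}
For $f\in\cF$ and odd $h\mid q$,
\[
L(1/2,f\otimes\chi)\ll(qr)^\eps\big((qrh)^{1/4}+q^{3/8}(r/h)^{1/8}\big).
\]
In particular the Weyl bound $(rq^2)^{1/6+\eps}$ in the full conductor holds if $q$ has a divisor of size $(q/r)^{1/3}q^{o(1)}$. This covers all $r\le q$ when the prime factors of $q$ are $q^{o(1)}$.
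\end{coro}

Remark. One would like the Weyl bound for all $q$ and $r$, and Theorem \ref{thm:main} without its second term. We prove neither. For bounded $r$ we do not improve the exponent $1/3$ of $q$.

\subsection{Comparison with earlier work}
The cubic moment has been extended to general local components at primes whose square divides the conductor; see \cite{HPY} and the references there. Those results do not improve the dependence on a square-free $r$.

The closest predecessor of Theorem \ref{thm:main} is due to Khan \cite{Kh2}. For prime $q$ and $r$, he bounded the fourth moment over the subfamily $H_\kappa^*(r)$ by $(qr)^\eps(qr+q^2r^{1/2+\theta})$. For $f$ of level $r$, and omitting $(qr)^\eps$, the individual bounds in the literature include
\[
r^{\frac14}q^{\frac38}+r^{\frac12}q^{\frac14},\qquad q^{\frac12}+r^{\frac12},\qquad(qr)^{\frac14}+q^{\frac12}r^{\frac18+\frac\theta4},\qquad(rq^2)^{\frac5{24}+\frac\theta{12}}.
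\]
These are due to Blomer and Harcos \cite{BH}, to Khan \cite{Kh1,Kh2} for primes, and to Yang \cite{Ya1}. The first three also allow complex $\chi$. If $r=q^\rho$ with $\rho>0$ fixed and $\rho\neq1$, Corollary \ref{cor:sub} saves a power over all four, and for square-free $r$ over \cite{PY}. At $\rho=1$ it matches Khan's Weyl bound.

\subsection{Reciprocity for products of Eisenstein series}
By Bessel's inequality, the fourth moment is bounded by the norm of a combination of products of two Eisenstein series. We expand the norm and pair the four series differently. This is the period form of spectral reciprocity, due to Michel and Venkatesh \cite{MV}; explicit formulas appear in \cite{BK,Ya1}. For fourth moments and triple products in other short families see Jutila \cite{Ju}, Blomer, Jana and Nelson \cite{BJN}, and Yang \cite{Ya2}.

Two problems then arise. First, the family $\cF$ produces a kernel on pairs of points of $\PP^1(\F_p)$, for $p\mid q$. We diagonalize it and bound its eigenvalues by Deligne's theorem.

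Second, the dual spectrum has level $q^2$ and is weighted by the $r$-th Hecke eigenvalue. Bounding this pointwise would cost $r^\theta$. We avoid the loss by inserting a fifth $L$-value in the dual moment, as in \cite{KY,BK}, and using reciprocity again. This leads to an average over levels. The use of such an average against exceptional eigenvalues comes from \cite{BHKM}, and we estimate it with Young's large sieve for rationals \cite{Yo}.

\subsection{Structure of the paper}
Sections \ref{sec:eis}--\ref{sec:hecke} develop the spectral tools and do not involve $\chi$. Sections \ref{sec:init}--\ref{sec:rec} prove Theorem \ref{thm:amp}(ii). Section \ref{sec:cubic} deduces part (i) from the estimates of \cite{PY}.

We write $U\lesssim V$ if $U\ll_\eps Z^\eps V$, where $Z$ is the product of the levels, lengths and spectral bounds involved. Implied constants may depend on weights.

\section{Products of Eisenstein series}\label{sec:eis}

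\subsection{Notation}
Let $G=\mathrm{PGL}_2$. Unlabelled integrals of automorphic functions are over $G(\Q)\backslash G(\A)$, with the probability measure, and $\varrho$ is right translation. Put
\[
a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad n(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad\nu(N)=[K_0(1):K_0(N)].
\]
An element $x\in G(\A)$ determines a vertex $x_p$ of each tree $G(\Q_p)/G(\Z_p)$. Let $d(x,y)=\prod_pp^{\operatorname{dist}(x_p,y_p)}$, and let $\|x\|\ge1$ be the ratio of the singular values of $x_\infty$. The group $G(\Q_p)$ is transitive on pairs of vertices at a given distance. The vertices $o_j$ of $a(p^{-j})$, $j\in\Z$, form a line. For a segment $S$, let $P_S$ be the average over its pointwise stabilizer.

Let $\pi$ be a cuspidal or unitary Eisenstein representation, with conductor $N_\pi$ and with eigenvalue $\frac14+t_\pi^2$ for the Casimir operator $\Delta$. Put $\lambda_\pi^*(n)=\sum_{m\mid n}|\lambda_\pi(m)|$. We use three standard facts: $|\lambda_\pi(n)|\le\tau(n)n^\theta$ \cite{KS}; $L(1/2,\pi)\ge0$ \cite{Guo}; and, for cuspidal $\pi$, $L(1,\operatorname{Ad}\pi)=(N_\pi(1+|t_\pi|))^{o(1)}$ \cite{HL,Iw1}. Sums over $\pi$ run over cuspidal Maass representations.

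\begin{lemma}\label{lem:local}
Let $v_j$ be the translate by $a(p^{-j})$ of the unit new vector of $\pi_p$. Then $\|\sum c_jv_j\|^2\asymp\sum|c_j|^2$. If two segments $S,S'$ of a line have distance at least $m\ge0$, then $\|P_SP_{S'}\|\ll p^{-m/2}\lambda_\pi^*(p^m)$ on $\pi_p$. The constants are absolute.
\end{lemma}

\begin{proof}
In the Kirillov model the new vector is proportional to $p^i\mapsto p^{-i/2}\lambda_\pi(p^i)$. Its Mellin transform is $L_p(1/2+i\tau,\pi)\asymp1$, which gives the first claim. The Hecke recursion gives $|\lambda_\pi(p^{m+i})|\le(i+1)p^{i\theta}\lambda_\pi^*(p^m)$. Hence
\[
\sum_{|j|\ge m}|\langle v_j,v_0\rangle|\ll p^{-m/2}\lambda_\pi^*(p^m).
\]
We may take the line to be $(o_j)$. By newform theory the image of $P_S$ is spanned by certain $v_j$ with $o_j\in S$, so the second claim follows from Schur's test.
\end{proof}

\subsection{Construction of the products}
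For even $k$, write $g=n(b)a(y)k_\vartheta k_f$ with $k_\vartheta$ a rotation and $k_f\in K_0(1)$. Set $H(g)=|y|$ and $\phi^{s,k}(g)=H(g)^{1/2+s}e^{ik\vartheta}$. Let
\[
E^{s,k}=\xi(1+2s)\Eis(\phi^{s,k}),
\]
where $\xi$ is the completed zeta function. This is holomorphic near $s=0$. Its constant term is $\sum_\pm c_k^\pm(s)\phi^{\pm s,k}$, where the $c_k^\pm$ have simple poles at $0$ with opposite residues. A subscript $x$ denotes translation by $\varrho(x)$.

Let $E_j=E_{x_j}^{s_j,k_j}$, with the $s_j$ small and generic. Define
\[
\mathcal E_{12}=\sum_{\pm,\pm}c_{k_1}^\pm(s_1)c_{k_2}^\pm(s_2)\Eis\big(\phi_{x_1}^{\pm s_1,k_1}\phi_{x_2}^{\pm s_2,k_2}\big),\qquad u_{12}=E_1E_2-\mathcal E_{12}.
\]
Then $u_{12}\ll H^{1/4}$ in the cusp, so $u_{12}\in L^2$. The construction is bilinear and equivariant in the two sections. Thus $\int u_{12}$ is an invariant pairing between two generic induced representations, and so it vanishes.

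As an $L^2$-valued function of $(s_1,s_2)$, $u_{12}$ has at most simple poles along $s_1=0$, $s_2=0$ and $s_1=\pm s_2$. Along $s_j=0$ the residues cancel in pairs. Along $s_1=\pm s_2$ the residue is a constant function, which is zero because $\int u_{12}=0$. By Hartogs' theorem $u_{12}$ is holomorphic at the origin. We denote its value there by $u_{x_1,x_2}^{k_1,k_2}$.

The function $u_{x,y}^{k,k'}$ has mean zero and is invariant under a conjugate of $K_0(d(x,y))$. It is therefore orthogonal to the one-dimensional spectrum. We have $\varrho(g)u_{x,y}=u_{gx,gy}$, and complex conjugation negates the weights.

Suppose that $x_\infty=y_\infty=1$. The raising and lowering operators send $\phi^{0,k}$ to $(1\pm k)\phi^{0,k\pm2}$. Hence $\Delta u^{k,-k}$ is a fixed nonzero multiple of
\[
(1+k)^2u^{k+2,-k-2}-2(1+k^2)u^{k,-k}+(1-k)^2u^{k-2,2-k}.
\]
By induction there is a polynomial $\mathcal P_k$ such that
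\begin{equation}\label{eq:poly}
u_{x,y}^{k,-k}+u_{x,y}^{-k,k}=2\mathcal P_k(\Delta)u_{x,y}^{0,0}.
\end{equation}
The reflection $a(-1)\in G(\R)$ swaps the two terms on the left and fixes $u_{x,y}^{0,0}$.

\subsection{Reciprocity}
\begin{prop}\label{prop:cross}
Let $u_{ij}=u_{x_i,x_j}^{k_i,k_j}$, $d_{ij}=d(x_i,x_j)$ and $Q=\prod_{i<j}d_{ij}$. Then
\[
\int u_{12}u_{34}-\int u_{13}u_{24}\ll Q^\eps\prod_j\|x_j\|^{O(1)}\big((d_{12}d_{34})^{-1/2}+(d_{13}d_{24})^{-1/2}\big).
\]
\end{prop}

\begin{proof}
Translate so that $x_1$ is trivial at the finite places. Deform to $s_j=2^jz$. By the maximum principle it suffices to treat $|z|=c/\log2Q$, with $c>0$ small. Every nonempty signed sum of distinct $s_j$ then has size $\asymp|z|$.

We use the regularized integral $\int^*$ of \cite{Za} and \cite[\S\S4.3--4.4]{MV}. It is invariant, extends the ordinary integral, and vanishes on a product of two Eisenstein series with generic parameters. Moreover, up to a constant,
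\begin{equation}\label{eq:RS}
\int^*E_1E_2\Eis(\Phi)=\int_{n(\A)\backslash G(\A)}W_1W_2^-\Phi.
\end{equation}
Here $W_1,W_2^-$ are the Whittaker functions of $E_1,E_2$ for opposite additive characters, and the Euler product on the right is continued meromorphically. Consequently
\[
\int u_{12}u_{34}=\int^*E_1E_2E_3E_4-\int^*E_1E_2\mathcal E_{34}-\int^*E_3E_4\mathcal E_{12}.
\]
The first term is symmetric in the four indices, and $c_k^\pm(s_j)\ll\log2Q$. It therefore suffices to bound \eqref{eq:RS} by $Q^\eps\prod\|x_j\|^{O(1)}(d_{12}d_{34})^{-1/2}$ when $\Phi=\phi_{x_3}^{\pm s_3,k_3}\phi_{x_4}^{\pm s_4,k_4}$. Put $\sigma=\pm s_3\pm s_4$.

The primes $p\nmid Q$ give
\[
\zeta^{(Q)}(2+2\sigma)^{-1}\prod_{\pm,\pm}\zeta^{(Q)}(1+\sigma\pm s_1\pm s_2)\ll Q^\eps.
\]
The real place gives $\prod\|x_j\|^{O(1)}$, because the untranslated Whittaker functions are $O(\min(H^{1/3},H^{-1}))$.

For $p\mid Q$, write $g=a(y)k$ and $kx_j\in n(b_j)a(t_j)G(\Z_p)$. Let $M=\max(|t_1|,|t_2|,|b_1-b_2|)$, so that the $p$-part of $d_{12}$ is $M^2/|t_1t_2|$. The $y$-integral is
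\[
|t_1t_2|^{1/2}\int\psi_p(y(b_1-b_2))\,\eta_1(yt_1)\eta_2(yt_2)\,|y|^{1+\sigma}d^\times y,
\]
where $\eta_j(y)=\sum_{i+i'=v_p(y)}p^{(i-i')s_j}$, with $i,i'\ge0$. The mean of the additive character over units is $1$, $-1/(p-1)$ or $0$, according as $|y(b_1-b_2)|$ is at most $1$, equal to $p$, or larger. So the integral is at most $C_p|t_1t_2|^{1/2}/M$, uniformly in $k$, where
\[
C_p\ll(1+v_p(Q))^2p^{O(|z|v_p(Q))}.
\]
Up to another such factor, the remaining integral is $\int H(kx_3)^{1/2}H(kx_4)^{1/2}dk$. This is Harish-Chandra's spherical function, which is at most $(1+m)p^{-m/2}$ for $p^m\,\|\,d_{34}$. Since $\prod_{p\mid Q}C_p\ll Q^\eps$, the proof is complete.
\end{proof}

Take $(x_1,\dots,x_4)=(x,y,x,y)$ with weights $(k,k',-k,-k')$. The norm of $u_{x,x}^{k,-k}$ does not depend on $x$, so we obtain the case $B=0$ of
\begin{equation}\label{eq:norm}
\|\Delta^Bu_{x,y}^{k,k'}\|\ll_Bd(x,y)^\eps(\|x\|\|y\|)^{O_B(1)}.
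\end{equation}
The general case follows, since $\Delta^Bu_{x,y}^{k,k'}$ is a combination of functions of the same type, with coefficients of polynomial size in $\|x\|\|y\|$.

\subsection{Cuspidal components}
Let $P_M$ be the average over $K_0(M)$. Suppose that $x$ has finite part $a(1/N)$, that $\Phi$ decays rapidly, and that $\Re s$ is large. Then
\begin{equation}\label{eq:unfold}
\int E_x^{s,k}\Phi=\frac{\xi(1+2s)}{N^{1/2+s}}\sum_{M\mid N}\frac{J_s(M)}{\nu(M)}\int_{\Gamma_\infty\backslash\mathrm{PSL}_2(\R)}\phi^{s,k}(gx_\infty)\,P_M\Phi(g)\,dg,
\end{equation}
where $J_s(M)=M^{1+2s}\prod_{p\mid M}(1-p^{-1-2s})$. Indeed, if the lower left entry of $k_f\in K_0(1)$ has greatest common divisor $D$ with $N$, then $H(k_fa(1/N))=D^2/N$. One inserts $D^{1+2s}=\sum_{M\mid D}J_s(M)$ and unfolds.

\begin{lemma}\label{lem:comp}
Let $N=d(x,y)$, and let $u_\pi$ be the projection of $u_{x,y}^{k,k'}$ to a cuspidal Maass representation $\pi$. Then $u_\pi=0$ unless $N_\pi\mid N$, and
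\[
\|u_\pi\|^2\ll N^{-1+\eps}\,\omega_\infty\frac{L(1/2,\pi)^4}{L(1,\operatorname{Ad}\pi)}.
\]
If $N_\pi=N$, the reverse inequality holds with $N^{-1-\eps}$. The factor $\omega_\infty$ depends only on the archimedean data, and $\omega_\infty\ll_B(\|x\|\|y\|)^{O_B(1)}(1+|t_\pi|)^{-B}$.
\end{lemma}

\begin{proof}
We may assume that $x$ and $y$ have finite parts $a(1/N)$ and $1$. Apply \eqref{eq:unfold} with $\Phi=E_y^{0,k'}\overline\varphi$, where $\varphi=\varphi_\infty\otimes\varphi_{\rm fin}\in\pi$ is a unit vector of level $N$. Then $P_M\varphi$ is a combination of translates of the new vector by $a(1/h)$, for $h\mid M/N_\pi$. By Lemma \ref{lem:local} the coefficients are $O(N^\eps)$.

Each translate contributes an archimedean integral $\Psi(\varphi_\infty)$, a normalizing factor $N^{o(1)}L(1,\operatorname{Ad}\pi)^{-1/2}$, and the value at $s=0$ of
\[
\zeta(1+2s)\sum_n\tau(hn)\lambda_\pi(n)n^{-1/2-s}.
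\]
Comparing Euler factors, this value is $O(N^\eps L(1/2,\pi)^2)$. For $h=1$ it equals $L(1/2,\pi)^2\prod_{p\mid N_\pi}(1-1/p)^{-1}$. If $N_\pi=N$, only $M=N$ and $h=1$ occur. This proves both inequalities, with $\omega_\infty=\sum|\Psi(\varphi_\infty)|^2$ summed over an orthonormal basis of weight vectors.

The Whittaker function of the vector of weight $j$ is $\ll(1+|t_\pi|+|j|)^{O(1)}H^{1/4}$ by \cite[Proposition 3.2.3]{MV}. So $\Psi$ converges and is polynomially bounded. As $\Psi$ is an invariant trilinear form, powers of $\Delta$ and of the rotation generator can be moved onto the two Eisenstein vectors. This gives arbitrary polynomial decay in $t_\pi$ and $j$.
\end{proof}

\section{Two mean value estimates}\label{sec:mean}

The first estimate is the standard density bound
\begin{equation}\label{eq:density}
\sum_{N_\pi\mid\ell}\lambda_\pi^*(n)^2(1+|t_\pi|)^{-4}\lesssim\ell+n^{1/2}.
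\end{equation}
To see it, fix $N_\pi=\ell'$ and $m\mid n$. We may assume $(m,\ell')=1$, since $|\lambda_\pi(p^j)|\le1$ for $p\mid\ell'$. Apply the Kuznetsov formula of level $\ell'$ with test function $(t^2+4)^{-2}$, whose Bessel transform is $O(\min(x,1))$. By Weil's bound the terms $S(m,m;c)$ contribute $\lesssim m^{1/2}/\ell'$, and each newform has weight $\gtrsim1/\ell'$.

\begin{lemma}\label{lem:eighth}
For an absolute constant $B$, we have $\sum_{N_\pi\le Q}L(1/2,\pi)^8(1+|t_\pi|)^{-B}\ll Q^{2+\eps}$.
\end{lemma}

\begin{proof}
The input is Young's inequality \cite[Theorem 1.3]{Yo}: for $b$ supported on reduced fractions $c/d\ne0$ with $|cd|\le M$,
\begin{equation}\label{eq:young}
\sum_{m\le Q}\ \sideset{}{^*}\sum_{\psi\bmod m}\Big|\sum b(c/d)\psi(c)\overline\psi(d)\Big|^2\lesssim(Q^2+M)\|b\|_2^2.
\end{equation}

\emph{Step 1.} Let $b_\ell$ be the push-forward of $b$ to $\PP^1(\Z/\ell)$, with counting measure. Let $\Pi_\ell$ project onto the orthogonal complement of the functions that factor through a proper divisor of $\ell$. We claim that
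\begin{equation}\label{eq:P1}
\sum_{\ell\le Q}\nu(\ell)\|\Pi_\ell b_\ell\|^2\lesssim(Q^2+M)\|b\|_2^2.
\end{equation}
The points $0$ and $\infty$ may be allowed in the support, as they contribute $\lesssim Q^2\|b\|_2^2$.

First let $\ell=p^k$. For $|j|<k$, identify $O_j=\{v_p(c/d)=j\}$ with $(\Z/p^{k-|j|})^\times$ through $p^{-j}c/d$. Let $O_{\pm k}$ be the two remaining points. The characters of the $O_j$ form an orthogonal basis. If $|j|\le k-2$, then $\Pi_\ell$ kills the imprimitive ones. If $|j|=k-1$, then $\|\Pi_\ell1_{O_j}\|^2\le2$, because $O_j$ differs from a fibre over $\PP^1(\Z/p^{k-1})$ by at most two points. So any function $\beta$ satisfies
\[
\nu(p^k)\|\Pi_{p^k}\beta\|^2\ll\sum_{|j|\le k}p^{|j|}\sideset{}{^*}\sum_{\psi\bmod p^{k-|j|}}\Big|\sum_{O_j}\beta\psi\Big|^2+\sum_{|j|=k-1}p^{|j|-1}\Big|\sum_{O_j}\beta\Big|^2.
\]
Inequalities between positive forms are preserved by tensor products. Hence, for all $\ell$,
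\[
\nu(\ell)\|\Pi_\ell b_\ell\|^2\lesssim\sum_{e_1e_2hm=\ell}\frac{e_1e_2}h\sideset{}{^*}\sum_{\psi\bmod m}\Big|\sum_{\substack{e_1\mid c,\ e_2\mid d\\(cd/e_1e_2,h)=1}}b(c/d)\psi(c/e_1)\overline\psi(d/e_2)\Big|^2.
\]
Apply \eqref{eq:young} with $Q/(e_1e_2h)$ and $M/(e_1e_2)$, and sum over $e_1,e_2,h$ using the divisor bound. This gives \eqref{eq:P1}.

\emph{Step 2.} Let $\Psi\in L^2(\Gamma_\infty\backslash\mathbb H)$ be supported in $Y<\Im z\le2Y$. For $z$ in the standard fundamental domain $\mathcal D$, put $b^z(c/d)=\Psi(\gamma z)$, where $\gamma\in\mathrm{SL}_2(\Z)$ has bottom row $(c,d)$. Since $|cz+d|^2\ge|cd|\Im z$, this is supported on $|cd|\le1/Y$. Also $\int_{\mathcal D}\|b^z\|_2^2=\|\Psi\|^2$.

Let $g$ be a Maass newform of level $\ell$ and mean square $1$. Then $\gamma\mapsto g(\gamma z)$ is a function $g^z$ on $\PP^1(\Z/\ell)$. It is fixed by $\Pi_\ell$, since the traces of $g$ to lower levels vanish. Therefore
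\[
\int_{\Gamma_\infty\backslash\mathbb H}\Psi\overline g=\int_{\mathcal D}\langle\Pi_\ell b_\ell^z,g^z\rangle.
\]
By Bessel's inequality at each level and \eqref{eq:P1}, the squares of these integrals, over all newforms of level at most $Q$, sum to $\lesssim(Q^2+1/Y)\|\Psi\|^2$.

\emph{Step 3.} Let $|t_\pi|\le T$, with $T\ge1$, and consider $y^2\sum_{M<n\le2M}\beta_nn^{3/2}e(nx)$. By the Mellin transform of $K_{it}$, its integral against the newform of $\pi$ is $\gtrsim|\sum\beta_n\lambda_\pi(n)|$ in absolute value. The range $y>T(QMT)^\eps/M$ is negligible. The piece $Y<y\le2Y$ has squared norm $O((MY)^3\|\beta\|_2^2)$. Summing Step 2 over dyadic $Y$ gives
\[
\sum_{N_\pi\le Q,\ |t_\pi|\le T}\Big|\sum_{M<n\le2M}\beta_n\lambda_\pi(n)\Big|^2\lesssim T^3(Q^2+M)\|\beta\|_2^2.
\]

Finally, the approximate functional equation gives
\[
L(1/2,\pi)\lesssim1+\int_\R\Big|\sum_{n\le(QT^2)^{1/2+\eps}}\frac{\lambda_\pi(n)}{n^{1/2+\eps+i\tau}}\Big|e^{-\tau^2/2}d\tau.
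\]
By the Hecke relations, the fourth power of the inner sum is
\[
\sum_{(h,N_\pi)=1}h^{-1}\sum_n\beta_{h,n}\lambda_\pi(n)n^{-1/2}.
\]
Here $h^2n\lesssim Q^2T^4$, and $\beta_{h,n}\lesssim1$ is independent of $\pi$. Apply H\"older's inequality in $\tau$, the triangle inequality in $h$, and the last mean value bound. Summing over dyadic $T$ finishes the proof.
\end{proof}

\section{Hecke eigenvalues on the dual spectrum}\label{sec:hecke}

Let $x,y\in G(\A_f)$ and $d(x,y)=N$. Let $\mu_N$ be the spectral measure of $w=u_{x,y}^{0,0}$, which depends only on $N$. Thus there are unit vectors $v_\pi$ with
\[
\langle\varrho(g)w,w\rangle=\int\langle\pi(g)v_\pi,v_\pi\rangle\,d\mu_N(\pi).
\]
The following bound replaces the Ramanujan conjecture in our argument.

\begin{prop}\label{prop:ram}
For fixed $A$ and $(r,N)=1$,
\[
\int\lambda_\pi^*(r)(1+|t_\pi|)^A\,d\mu_N(\pi)\lesssim\min\big(r^\theta,\,1+r^{1/4}N^{-1/6}\big).
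\]
\end{prop}

We deduce it from an auxiliary estimate.

\begin{lemma}\label{lem:extra}
We have $\sum_{N_\pi=N}\mu_N(\pi)L(1/2,\pi)(1+|t_\pi|)^{-6}\ll N^\eps$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:ram}]
The bound $r^\theta$ follows from \eqref{eq:norm}. The same estimate shows that the continuous spectrum and the range $|t_\pi|>(Nr)^\eps$ contribute $\lesssim1$. Put $\Lambda=(1+r^{3/2}/N)^{1/6}$.

By Lemma \ref{lem:comp} we have $\mu_N(\pi)\lesssim\mu_{N_\pi}(\pi)$. So Lemma \ref{lem:extra}, at each level dividing $N$, shows that the $\pi$ with $\lambda_\pi^*(r)\le\Lambda L(1/2,\pi)$ contribute $\lesssim\Lambda$. For the other $\pi$, Lemma \ref{lem:comp} gives
\[
\mu_N(\pi)\lambda_\pi^*(r)\lesssim N^{-1}\Lambda^{-4}\lambda_\pi^*(r)^5\le N^{-1}\big(\Lambda+\Lambda^{-5}\lambda_\pi^*(r)^6\big).
\]
As $\lambda_\pi^*(r)^3\lesssim\lambda_\pi^*(r^3)$, these also contribute $\lesssim\Lambda$, by \eqref{eq:density}.
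\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:extra}]
Take $x=1$ and $y=a(1/N)$. Then $w$ is fixed by $K_0(N)$, by $\mathrm O(2)$, and by the Fricke involution, which swaps the vertices of $x$ and $y$. In particular each $\pi_\infty$ that occurs has root number $1$ and gamma factor $L_\infty(s,t)=\pi^{-s}\Gamma(\frac{s+it}2)\Gamma(\frac{s-it}2)$.

\emph{Step 1: a nonnegative weight.} Let $\mathcal R\subset M_2(\widehat\Z)$ be the Eichler order of level $N$. Normalize Haar measure on $\mathrm{GL}_2(\A_f)$ so that $\mathcal R^\times$ has volume $1$. Consider the Godement--Jacquet integral
\[
D_\pi(s)=\int_{\mathcal R\cap\mathrm{GL}_2(\A_f)}|\det\gamma|^{s+1/2}\langle\pi(\gamma)v_\pi,v_\pi\rangle d\gamma=L^{(N)}(s,\pi)\Big\langle\prod_{p\mid N}Z_p(s)v_\pi,v_\pi\Big\rangle.
\]
Let $p^e\,\|\,N$, and let $W$ be the local Fricke element. The Fourier transform of $1_{\mathcal R_p}$ is $p^{-e}1_{W^{-1}\mathcal R_p}$, and both sets are stable under taking adjugates. By \cite{GJ}, $Z_p/L_p$ is entire and
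\[
p^{e(1/2-s)}WZ_p(1-s)/L_p(1-s,\pi)=\epsilon(s,\pi_p)Z_p(s)/L_p(s,\pi).
\]
Hence $N^{s/2}L_\infty(s,t_\pi)D_\pi(s)$ is invariant under $s\mapsto1-s$, whatever the conductor of $\pi$.

Put $Y=p^{1/2-s}$, $P^{(j)}=P_{[o_j,o_{e-j}]}$ and $G_j=\sum_{i\in\Z}Y^{|i|}P^{(j)}\pi(a(p^i))P^{(j)}$. The matrices in $\mathcal R_p$ with a unit on the diagonal form the double cosets of $\operatorname{diag}(p^i,1)$ and $\operatorname{diag}(1,p^i)$, $i\ge0$. These have volume $p^i$ and contribute $G_0$. The other matrices form $W\mathcal R_p$ if $e=1$. If $e\ge2$, they form $p$ times the order of the segment $[o_1,o_{e-1}]$. By induction,
\begin{equation}\label{eq:Z}
Z_p(s)=\sum_{0\le j<e/2}Y^{2j}G_j+Y^e\times
\begin{cases}
(1+1/p)L_p(s,\pi)P^{(e/2)},&e\text{ even},\\
p^{-1}W(1-YW/p)^{-1}G_{(e-1)/2},&e\text{ odd}.
\end{cases}
\end{equation}

At $Y=1$ we have $G_j\ge0$, since an absolutely summable positive definite sequence has nonnegative sum. For odd $e$, the last two terms combine to $(1-W/p)^{-1}G_{(e-1)/2}$, a product of commuting nonnegative operators. Thus $D_\pi(1/2)\ge0$ on the whole spectrum. If $N_\pi=N$, then \eqref{eq:Z} gives $D_\pi(1/2)=L(1/2,\pi)$.

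\emph{Step 2: an approximate functional equation.} For a large fixed integer $J$, put
\[
h_s(t)=\frac{L_\infty(1/2+s,t)}{L_\infty(1/2,t)}(t^2+4J^2)^{-2J-5}\prod_{j=0}^J\prod_{\pm,\pm}(\tfrac12+2j\pm s\pm it).
\]
Then $h_0(t_\pi)\asymp(1+|t_\pi|)^{-6}$. For $0\le\Re s\le2$, the function $h_s$ is even, holomorphic and $O(e^{O(|s|)}(1+|t|)^{-4})$ in $|\Im t|\le J$. It is therefore the Selberg transform of a kernel $k_s(g)\ll e^{O(|s|)}\|g\|^{-J}$; see \cite[\S1.8]{Iw2}.

The function $N^{s/2}h_s(t_\pi)D_\pi(1/2+s)$ is even in $s$. It is entire for almost all $\pi$, because the factor $j=0$ cancels the Eisenstein poles. So
\begin{equation}\label{eq:afe}
\int h_0(t_\pi)D_\pi(\tfrac12)d\mu_N=\sum_{n\ge1}\frac1{\pi i}\int_{(2)}\Big(\frac{\sqrt N}n\Big)^s\int_{\mathrm{PSL}_2(\R)}k_s(g)I_n(g)\,dg\;e^{s^2}\frac{ds}s,
\end{equation}
where
\[
I_n(g)=\frac1n\int_{\gamma\in\mathcal R,\ |\det\gamma|=1/n}\langle\varrho(g\gamma)w,w\rangle\,d\gamma.
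\]
We will show, with an absolute exponent of $\|g\|$, that
\begin{equation}\label{eq:In}
\sum_{n\le X}|I_n(g)|\lesssim\|g\|^{O(1)}(1+X/\sqrt N).
\end{equation}
Granting this, move to $\Re s=\eps$ for $n\le\sqrt N$. Then \eqref{eq:afe} is $O(N^\eps)$, and the lemma follows from Step 1.

\emph{Step 3: local preparation.} Write $n=n_0n_1$ with $n_0\mid N^\infty$ and $(n_1,N)=1$. There are $\lesssim1$ values of $n_0\le X$, so we fix one. The quantity $I_n(g)$ is a combination of integrals $\int u_{12}u_{34}$ with $(x_1,\dots,x_4)=(g\gamma x,g\gamma y,x,y)$. Away from $N$ we have $d_{13}=d_{24}=\ell_1$, where $n_1=\ell_1k^2$. The terms with a given $\ell_1$ have total coefficient $\nu(\ell_1)/n_1\lesssim k^{-2}$.

Let $p^e\,\|\,N$, $p^m\,\|\,n$ and $m'=\max(e-m,0)$. We claim that the combination at $p$ can be written as an average of terms with the following properties. The $p$-parts of $d_{13}$ and $d_{24}$ divide $p^m$. With $S=[x_{1,p},x_{3,p}]$ and $S'=[x_{2,p},x_{4,p}]$, the coefficient $c$ satisfies, for every $\pi$,
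\begin{equation}\label{eq:three}
|c|+|c|\,p^{e-v_p(d_{12}d_{34})/2}+|c|\frac{p^{m'/2}\|P_SP_{S'}\|_{\pi_p}}{\lambda_\pi^*(p^{m'})}\ll(m+1)^5.
\end{equation}

For $m\ge e$ no change is needed. Indeed $\gamma$ maps the lattices of both $x$ and $y$ into themselves, and the decomposition leading to \eqref{eq:Z} shows that the total coefficient is $O(m+1)$.

For $m<e$, the operator at $p$ is $\sum_{2j+|i|=m}P^{(j)}\varrho(a(p^i))P^{(j)}$. When $j=0$, the segments $S,S'$ are collinear at distance $m'$, and Lemma \ref{lem:local} applies.

When $j\ge1$, the projection $P^{(j)}$ averages the two ends of $[o_0,o_e]$ independently. The Hecke relation $\sum_{v'\sim v}\phi^{0,0}_{v'}=2\sqrt p\,\phi^{0,0}_v$ replaces the end $o_0$ by
\[
(j+1)p^{-j/2}[o_j]-jp^{-(j+1)/2}[o_{j+1}],
\]
and similarly for $o_e$. So $P^{(j)}w$ is a combination of four functions $u$, with vertices $(o_{j_1},o_{e-j_2})$, where $j_1,j_2\in\{j,j+1\}$. Their coefficients are at most $(j+1)^2p^{-(j_1+j_2)/2}$. This bounds the first two terms in \eqref{eq:three}. The segments $S,S'$ are now collinear, of length at most $|i|+1\le m$, and at distance at least $m'-2$. The resulting loss of $p$ in Lemma \ref{lem:local} is absorbed by the factor $p^{-2j}$ in $c$. This proves the claim.

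\emph{Step 4: reciprocity.} Apply Proposition \ref{prop:cross} to each term. We suppress powers of $\|g\|$. By \eqref{eq:three}, the errors total $\lesssim1/N+1/n_1$ for each $n$, which is acceptable in \eqref{eq:In}.

Put $N_1=N/(N,n_0)$ and expand $\int u_{13}u_{24}$ spectrally. The two factors are fixed by $P_S$ and $P_{S'}$ respectively. So by \eqref{eq:three}, each $\pi$ contributes
\[
\lesssim k^{-2}N_1^{-1/2}\lambda_\pi^*(N_1)\big(\|u_{13,\pi}\|^2+\|u_{24,\pi}\|^2\big).
\]
On the holomorphic and Eisenstein spectrum $\lambda_\pi^*(N_1)\lesssim1$. By \eqref{eq:norm}, this part sums to $\lesssim X/(n_0\sqrt{N_1})\le X/\sqrt N$.

By Lemma \ref{lem:comp}, the Maass part sums to
\[
\lesssim N_1^{-1/2}\sum_{\ell_0\mid n_0}\ \sum_{\ell_1\le X/n_0}\frac1{\ell_0\ell_1}\sum_{N_\pi\mid\ell_0\ell_1}\frac{L(1/2,\pi)^4\lambda_\pi^*(N_1)}{(1+|t_\pi|)^B}.
\]
Apply Cauchy's inequality in $\ell_1$ and $\pi$, followed by Lemma \ref{lem:eighth} and \eqref{eq:density}. Since $n_0N_1\ge N$, the last expression is
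\[
\lesssim N_1^{-1/2}\sum_{\ell_0\mid n_0}\Big(\frac{X\ell_0}{n_0}\Big)^{1/2}\Big(\frac X{n_0}+\frac{\sqrt{N_1}}{\ell_0}\Big)^{1/2}\lesssim\Big(\frac{X^2}N+\frac X{\sqrt N}\Big)^{1/2}.
\]
This proves \eqref{eq:In}.
\end{proof}

\section{Initial structural steps}\label{sec:init}

\subsection{A vector that detects the family}
Let $N=rq^2$. Write $q=q_oq_e$ with $q_o$ odd and $q_e\in\{1,4,8\}$. In $G(\A_f)$ put $x_*=a(1/N)$ and $y_b=n(-b/q)$, so that $E_{y_b}$ is classically $E(z+b/q)$.

For $p\mid q_o$, the neighbours of $o_1$ are the vertices of the $y_b$, $b\bmod p$, and that of $x_*$. Label them by $b$ and $\infty$. The stabilizer of $o_1$ then acts on the labels through the usual action of $G(\F_p)$ on $\PP^1(\F_p)$. Let $\PP=\prod_{p\mid q_o}\PP^1(\F_p)$, and put
\[
c(x,y,z)=\chi_{q_o}\big([x,y][y,z][z,x]\big)\qquad(x,y,z\in\PP).
\]
Here $[x,y]$ is the determinant of representative vectors. This is well defined, and $c(gx,gy,gz)=\chi_{q_o}(\det g)c(x,y,z)$.

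Fix $\beta\in(\Z/q_e)^\times$. For $x,y\in\PP$, let $\mathbf x,\mathbf y\in G(\A_f)$ have the vertices $x,y$ at the primes dividing $q_o$, and agree with $x_*,y_\beta$ respectively elsewhere. If $c(x,y,z)\ne0$, then $d(\mathbf x,\mathbf y)=N$. Define
\[
F_\beta=\sum_{x,y\in\PP}c(x,y,0)\,u_{\mathbf x,\mathbf y}^{\kappa,0},\qquad F=\sum_\beta\chi_{q_e}(\beta)F_\beta.
\]
For $f\in\cF$, let $\widetilde f$ be its adelic lift of norm $1$, and let $\varphi_f=\chi(\det)\widetilde f$. The $\varphi_f$ are orthonormal.

\begin{lemma}\label{lem:period}
We have $|\langle F,\varphi_f\rangle|^2\gtrsim qr^{-1}L(1/2,f\otimes\chi)^4$.
\end{lemma}

\begin{proof}
For $p\mid q_o$, the group $K_0(p)$ fixes the label $0$ and is transitive on the other labels. It acts on $\varphi_f$ by $\chi(\det)$. So each of the $q_o$ values of $x$ with no zero coordinate contributes equally. Taking $x=\infty$, and using $c(\infty,b,0)=\chi_{q_o}(-b)$, we get
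\[
\langle F,\varphi_f\rangle=\pm q_o\int E_{x_*}^{0,\kappa}\,E_\chi\overline{\widetilde f},\qquad E_\chi=\chi(\det)\sum_{b\bmod q}\chi(b)E_{y_b}^{0,0}.
\]
Here $E_\chi$ is the new vector, of level $q^2$, in $\chi\boxplus\chi$. Its nonconstant part is a Gauss sum times $2\sqrt y\sum_{n\ne0}\chi(n)\tau(|n|)K_0(2\pi|n|y)e(nx)$.

Apply \eqref{eq:unfold}. For each $p\mid N$, one of $E_\chi,\widetilde f$ is invariant under $K_0(N/p)$, and the other has average zero over this group. So only $M=N$ contributes. We have
\[
\zeta^{(N)}(1+2s)\sum_n\frac{\chi(n)\tau(n)\lambda_f(n)}{n^{1/2+s}}=L(1/2+s,f\otimes\chi)^2.
\]
The archimedean integral at $s=0$ is $\int_0^\infty y^{\kappa/2-1}e^{-2\pi y}K_0(2\pi y)dy>0$, and the first Fourier coefficient of $\widetilde f$ is $(qr)^{o(1)}$. Thus $|\langle F,\varphi_f\rangle|\gtrsim q^{3/2}N^{-1/2}L(1/2,f\otimes\chi)^2$.
\end{proof}

\subsection{Reduction to a matrix coefficient}
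For $(\ell,qr)=1$, let $\gamma_\ell\in G(\A_f)$ equal $a(\ell)$ at the primes dividing $\ell$, and $1$ elsewhere. The next two sections prove the following bound.

\begin{prop}\label{prop:key}
We have
\[
\langle\varrho(\gamma_\ell)F_\beta,F_\beta\rangle\lesssim\frac{q^2}\ell+\frac{q^{5/2}}{r^{1/2}}\min\big(r^\theta,\,1+r^{1/4}(\ell q^2)^{-1/6}\big).
\]
\end{prop}

\begin{proof}[Deduction of Theorem \ref{thm:amp}(ii)]
Let $T_n$ be the Hecke operator with $T_n\varphi_f=\chi(n)\lambda_f(n)\varphi_f$. For $n\le X^2$ coprime to $qr$,
\[
\langle T_nF_\beta,F_\beta\rangle=\frac1{\sqrt n}\sum_{\ell k^2=n}\nu(\ell)\langle\varrho(\gamma_\ell)F_\beta,F_\beta\rangle\lesssim\frac{q^2}{\sqrt n}+\frac{Xq^{5/2}\,\Xi}{r^{1/2}}.
\]
By Lemma \ref{lem:period} and Bessel's inequality, the moment is
\[
\lesssim\frac rq\max_\beta\Big\|\sum_\ell\alpha_\ell\chi(\ell)T_\ell F_\beta\Big\|^2.
\]
Expand this using $T_{\ell_1}T_{\ell_2}=\sum_{h\mid(\ell_1,\ell_2)}T_{\ell_1\ell_2/h^2}$. The result follows from
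\begin{equation}\label{eq:gcd}
\sum_{\ell_1,\ell_2}|\alpha_{\ell_1}\alpha_{\ell_2}|\sum_{h\mid(\ell_1,\ell_2)}\frac h{\sqrt{\ell_1\ell_2}}=\sum_h\Big(\sum_m\frac{|\alpha_{hm}|}{\sqrt m}\Big)^2\lesssim\|\alpha\|_2^2.
\end{equation}
\end{proof}

\section{Arithmetic part}\label{sec:arith}

In this section $p$ is an odd prime, $\chi$ is the Legendre symbol, and $c$ is defined on $\PP^1(\F_p)$. Consider the matrix, with rows $(x,x')$ and columns $(y,y')$, given by
\[
\cK_p(x,x';y,y')=\sum_{z\in\PP^1(\F_p)}c(x,y,z)c(x',y',z).
\]

\begin{lemma}\label{lem:kernel}
We have $\cK_p=\cK_p^0+\cK_p'$, where the absolute values of the entries of $\cK_p^0$ sum to $O(p^3)$, and $\cK_p'$ has operator norm $O(p^{3/2})$.
\end{lemma}

\begin{proof}
We may assume $p\ge5$. We have $\cK_p=\sum_zC_z\otimes C_z$, where $C_z=(c(x,y,z))_{x,y}$. The matrix $C_\infty$ is $(\chi(y-x))_{x,y\in\F_p}$, bordered by zeros. So each $C_z$ has norm $\sqrt p$ and vanishing row and column sums.

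Thus $\cK_p$ is a $G(\F_p)$-equivariant operator on $\mathrm{St}\otimes\mathrm{St}$, extended by zero. By the character table, $\mathrm{St}\otimes\mathrm{St}$ contains each irreducible representation $\sigma\ne\chi(\det)$ exactly once, and does not contain $\chi(\det)$. Hence $\cK_p$ acts on $\sigma$ by a scalar $\Lambda_\sigma$.

Let $\cK_p^0$ be the part on the trivial representation. This is spanned by $v=1_{x=x'}-\frac1{p+1}$, with $\|v\|_1=2p$ and $\|v\|_2^2=p$. Since $|\Lambda_1|\le p(p+1)$, the first claim follows.

For the other $\sigma$, with character $\Theta$, we use
\[
\Lambda_\sigma=\frac1{|G(\F_p)|}\sum_g\Theta(g)\operatorname{tr}(\cK_pg),\qquad\operatorname{tr}(\cK_pg)=\sum_z\Big(\sum_xc(x,gx,z)\Big)^2.
\]
To evaluate the inner sum, conjugate $z$ to $\infty$. If $gz=z$, the sum is $\pm p$ for nontrivial unipotent $g$, and $0$ otherwise. If $gz\ne z$, let $(g_3,g_4)$ be the bottom row of $g$ and put $w=g_3x+g_4$. Then $gx-x=-\det(w-g)/(g_3w)$. So the sum is $\pm\mathfrak a(g)$, where
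\[
\mathfrak a(g)=\sum_{w\in\F_p}\chi\big(w\det(w-g)\big).
\]

Let $T_s,T_e$ be a split and a non-split torus. The trace is $0$ at the identity and $p^2+p$ on the unipotent class. It is $(p-1)\mathfrak a(g)^2$ on $T_s\setminus\{1\}$, and $(p+1)\mathfrak a(g)^2$ on $T_e\setminus\{1\}$. Summing over conjugacy classes gives
\[
\Lambda_\sigma=(p+1)\Theta(n(1))+\frac12\sum_{T\in\{T_s,T_e\}}\ \sum_{g\in T\setminus\{1\}}\Theta(g)\mathfrak a(g)^2.
\]
The character table shows that $|\Theta(n(1))|\le1$ and $\sum_T\sum_{g\ne1}\Theta(g)=O(1)$. It also shows that on each $T\setminus\{1\}$, $\pm\Theta$ is a sum of at most two characters. It remains to prove, for every character $\omega$ of $T$, that
\begin{equation}\label{eq:deligne}
\Big|\sum_{g\in T\setminus\{1\}}\omega(g)\big(\mathfrak a(g)^2-p\big)\Big|\le3p^{3/2}.
\end{equation}

Write $g=s+\iota$, where $\iota$ is traceless, $\iota^2=D\ne0$ and $s^2\ne D$. Geometrically, $T\setminus\{1\}$ is a projective line minus three points. Up to sign, $\mathfrak a(g)$ is the Frobenius trace of the elliptic curve
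\[
y^2=w\big((w-s)^2-D\big).
\]
So $\mathfrak a(g)^2-p$ is the trace function of the symmetric square of its $H^1$. This sheaf is lisse of rank $3$, pure of weight $2$, and tame since $p\ge5$. The $j$-invariant is nonconstant, so the sheaf is geometrically irreducible by \cite[(3.5.5)]{De}.

Its twist by the tame rank one sheaf attached to $\omega$ therefore has $H_c^0=H_c^2=0$. By the Euler characteristic formula, $\dim H_c^1=3$. Now \eqref{eq:deligne} follows from \cite[(3.3.1)]{De}.
\end{proof}

\section{Recombination}\label{sec:rec}

We prove Proposition \ref{prop:key}. Write $\gamma=\gamma_\ell$ and $\cK=\bigotimes_{p\mid q_o}\cK_p$. If the label $0$ in the definition of $F_\beta$ is replaced by any $z\in\PP$, then $F_\beta$ changes by a sign and by a translation commuting with $\gamma$. Averaging over $z$ gives
\[
\langle\varrho(\gamma)F_\beta,F_\beta\rangle=\frac1{|\PP|}\sum_{x,x',y,y'}\cK(x,x';y,y')\int u_{\gamma\mathbf x,\gamma\mathbf y}^{\kappa,0}\,u_{\mathbf x',\mathbf y'}^{-\kappa,0}.
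\]
Apply Proposition \ref{prop:cross}. The entries of $\cK$ are at most $|\PP|$, and
\[
d(\gamma\mathbf x,\mathbf x')=\ell\,d(\mathbf x,\mathbf x'),\qquad\sum_{x,x'}d(\mathbf x,\mathbf x')^{-1/2}=\prod_{p\mid q_o}2(p+1),
\]
and likewise for $y,y'$. So the total error is $\lesssim q^2/\ell+q^4/N$, which is acceptable. By \eqref{eq:poly} and the reflection symmetry, the main term is
\begin{equation}\label{eq:dual}
\frac1{|\PP|}\sum_{x,x',y,y'}\cK(x,x';y,y')\big\langle\mathcal P_\kappa(\Delta)u_{\gamma\mathbf x,\mathbf x'}^{0,0},\,u_{\gamma\mathbf y,\mathbf y'}^{0,0}\big\rangle.
\end{equation}

At each $p\mid r$, the two vectors are fixed by the stabilizers of $o_{v_p(r)}$ and $o_0$ respectively. By Lemma \ref{lem:local}, their pairing in any $\pi$ factors through an operator of norm $\lesssim r^{-1/2}\lambda_\pi^*(r)$. This operator does not depend on $x,x',y,y'$.

Next use Lemma \ref{lem:kernel} to write
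\[
\cK=\sum_{q_1q_2=q_o}\ \bigotimes_{p\mid q_1}\cK_p'\otimes\bigotimes_{p\mid q_2}\cK_p^0.
\]
We sum the coordinates at $q_2$ trivially, at a cost $\lesssim q_2^3$. In the coordinates at $q_1$ we use the operator norm $\lesssim q_1^{3/2}$, which also applies to Hilbert space valued vectors. We do this in each $\pi$ and then integrate over the spectrum. Thus \eqref{eq:dual} is
\[
\lesssim\frac1{qr^{1/2}}\sum_{q_1q_2=q_o}q_2^3q_1^{3/2}\max\sum_{x,x'}\int\lambda_\pi^*(r)(1+|t_\pi|)^{O(1)}\,d\mu_{\ell d(\mathbf x,\mathbf x')}(\pi).
\]
Here the inner sum is over the coordinates at $q_1$, and the maximum is over those at $q_2$.

The inner sum has $\lesssim q_1^2$ terms, and $\sum d(\mathbf x,\mathbf x')^{-1/6}\lesssim q_1^{5/3}$. By Proposition \ref{prop:ram}, it is
\[
\lesssim q_1^2q_2^{1/3}\min\big(r^\theta,\,1+r^{1/4}(\ell q^2)^{-1/6}\big).
\]
Since $q_1^{7/2}q_2^{10/3}\le q^{7/2}$, Proposition \ref{prop:key} follows. This completes the proofs of Theorems \ref{thm:main} and \ref{thm:amp}(ii).

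\section{The amplified cubic moment}\label{sec:cubic}

Let $r\le q$ be square-free, and let $\omega_f=(qr)^{-1+o(1)}$ be the positive weights of \cite[\S8.1]{PY}. We show, for $(\ell,qr)=1$, that
\begin{equation}\label{eq:twisted}
\sum_{f\in\cF}\omega_f\lambda_f(\ell)L(1/2,f\otimes\chi)^3\lesssim\ell^{-1/2}+(\ell/r)^{1/2}.
\end{equation}
Theorem \ref{thm:amp}(i) then follows from nonnegativity, the Hecke relations and \eqref{eq:gcd}. For $\ell>r$, the bound \eqref{eq:twisted} follows from \eqref{eq:PY} and Deligne's bound. So assume $\ell\le r$.

Let $V_1,V_2$ be the weight functions of \cite[\S8.2]{PY}, and let $\Delta_M$ be the Petersson average of level $M$. Put
\[
\mathcal B(A,B,R;U,V)=\sum_{m,n\ge1}\frac{\chi(mn)\tau(m)}{\sqrt{mn}}V_2\Big(\frac mU\Big)V_1\Big(\frac nV\Big)\Delta_{R\operatorname{rad}(q)}(Am,Bn).
\]
We need two results from \cite[\S8.3]{PY}.

(a) Proposition 8.1 there holds for arbitrary sequences. Apply it with the second sequence supported on the multiples of $b$, where $(b,qr)=1$. Together with the reduction that follows it, this gives, up to a negligible error,
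\[
\sum_{f\in\cF}\omega_fL(\tfrac12,f\otimes\chi)^2\sum_n\frac{\chi(n)\lambda_f(bn)}{\sqrt n}V_1\Big(\frac nV\Big)=\sum_jc_j\,\mathcal B\Big(A_j,bB_j,R_j;\frac{q^2r}{d_j^2g_j},\frac V{g_j'}\Big).
\]
Here $R_j\mid r$, $(d_j,qr)=1$, and $A_j,B_j,g_j,g_j'$ divide $(r/R_j)^\infty$; all are of size $(qr)^{O(1)}$. The divisibility conditions in that proposition involve only primes dividing $r$, so these data do not depend on $b$ or $V$. The estimates following \cite[Proposition 8.2]{PY} show that
\[
\sum_j|c_j|(A_jB_j/R_j)^{1/2}\lesssim r^{-1/2},\qquad\sum_j|c_j|\le\sum_j|c_j|\frac r{R_j}\lesssim1.
\]

(b) Let $r^*$ be square-free and coprime to $q$, let $R\mid r^*$ and $(d,qr^*)=1$. Suppose that $A,B,g,g'$ divide $(r^*/R)^\infty$ and are of size $(qr^*)^{O(1)}$. By \cite[Proposition 8.2]{PY}, the Kloosterman sums contribute
\[
\lesssim(AB/R)^{1/2}+(r^*)^{3/4}q^{-1/2}R^{-1}
\]
to $\mathcal B(A,B,R;\,q^2r^*/(d^2g),\,q\sqrt{r^*}/g')$.

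We apply (b) with $r^*=r\ell_0$, where $\ell_0=\operatorname{rad}(\ell)$. To match its lengths, we use an unbalanced approximate functional equation. If $L(1/2,f\otimes\chi)\ne0$, the root number is $1$ and
\[
L(1/2,f\otimes\chi)=\sum_{g_0\in(1,\ell_0)}\ \sum_n\frac{\chi(n)\lambda_f(n)}{\sqrt n}V_1\Big(\frac{g_0n}{q\sqrt{r^*}}\Big),
\]
where the outer sum has the two terms $g_0=1$ and $g_0=\ell_0$.

Multiply by $\lambda_f(\ell)$ and use the Hecke relation. The left side of \eqref{eq:twisted} becomes a sum, over $g_0$ and over $hb=\ell$, of $\chi(h)h^{-1/2}$ times the expression in (a) with $V=q\sqrt{r^*}/(g_0h)$. Each resulting $\mathcal B$ has the shape required in (b), once $\ell_0$ and the $\ell_0$-part of $d_j^2$ are absorbed into $g$.

In the diagonal term we have $A_jm=bB_jn$. This forces $b\mid m$, so that term is $\lesssim b^{-1/2}$. Altogether the left side of \eqref{eq:twisted} is
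\[
\lesssim\sum_{hb=\ell}h^{-1/2}\big(b^{-1/2}+(b/r)^{1/2}+\ell^{3/4}r^{-1/4}q^{-1/2}\big).
\]
Since $\ell\le r\le q$, the last term is at most $(\ell/r)^{1/2}$. This proves \eqref{eq:twisted}.

\end{document}
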